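\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defi}[1]{\textsf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ithm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{The real common secants of two twisted cubics}
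\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two general twisted cubics have ten common secant lines. When the cubics are real, a real common secant meets them in four, two or no real points, and counting the secants of each kind gives a triple of integers. Recent work of Aslam et al.\ lists the $161$ triples allowed by parity and asks which of them occur. We show that exactly $144$ do. The only further restriction is that if all ten secants are real and two of them meet the cubics in no real points, then two others meet the cubics in four real points. We prove this by comparing the orientations that the two cubics induce on a common secant, and we construct all the remaining triples by hand.
\end{abstract}

\maketitle

\section{Introduction}
The secant lines of a twisted cubic in $\pp^3_\cc$ form a surface of bidegree $(1,3)$ in the Grassmannian of lines. Hence two general twisted cubics have $1\cdot 1+3\cdot 3=10$ secants in common \cite[Chapter 3]{EH}. These ten lines are classically related to the ten nodes of a rational plane sextic and to the ten nodes of a quartic symmetroid \cite{Coble}.

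When the cubics are real, there is more to count. Some of the ten lines may fail to be real, and a real one may meet either cubic in two real points or in two complex conjugate points. Aslam, Faust, Hauenstein, Lopez Garcia, Kagy, Regan, Wampler and Zhang \cite{Aslam} began the study of these possibilities. They show that the monodromy group of the complex problem is the full symmetric group $S_{10}$, and that any number from $0$ to $10$ of the secants can meet the cubics in four real points. They also realize many other configurations by certified numerical computation. They then ask for the complete list of configurations that occur \cite[Problem 5.1]{Aslam}. We solve this problem.

Although the monodromy group is as large as possible, parity is not the only restriction. Our starting point is that a real twisted cubic orients all of its real secants in a continuous way. A real common secant therefore has two orientations, and comparing them gives it a sign. These signs control how the nodes of the associated plane sextic lie in $\pp^2(\rr)$. In certain cases they would force the sextic to have a smoothing whose ovals violate Arnold's congruence.

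\subsection{The type of a common secant}
By a \defi{secant} of a twisted cubic we mean the line spanned by a subscheme of length two, so tangent lines are included. We call a pair $(C_1,C_2)$ of twisted cubics \defi{general} if the cubics are disjoint and have exactly ten common secants, none of which is tangent to either cubic. Such pairs form a dense Zariski open set.

\begin{defin}[\cite{Aslam}]
Let $(C_1,C_2)$ be a general pair of real twisted cubics. A real common secant is \defi{totally real}, \defi{partially real} or \defi{minimally real} if it meets $C_1\cup C_2$ in four, two or no real points, respectively. We write $n_t$, $n_p$ and $n_m$ for the numbers of secants of each kind.
\end{defin}

It is convenient to record the \defi{type} of a real common secant as one of the vectors
\[\bt=(1,0,0),\qquad \bp=(0,1,0),\qquad \bmm=(0,0,1),\]
so that the sum of the types is $(n_t,n_p,n_m)$. A triple that arises from a general real pair is called \defi{realizable}. The non-real secants come in conjugate pairs, so $n_t+n_p+n_m$ is even and at most $10$. There are $161$ triples of non-negative integers with this property, and they are called \defi{admissible}.

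\subsection{Statement of results}
Our main result determines the realizable triples.

\begin{ithm}\label{main}
An admissible triple $(n_t,n_p,n_m)$ fails to be realizable if and only if
\[n_t+n_p+n_m=10,\qquad n_t\le 1\qquad\text{and}\qquad n_m\ge 2.\]
Thus exactly $144$ of the $161$ admissible triples are realizable.
\end{ithm}

\begin{rem}
All ten common secants can be totally real, and all ten can be partially real, but the largest possible number of minimally real secants is $8$.
\end{rem}

The restriction in Theorem \ref{main} comes from a more geometric statement. Real twisted cubics are either right-handed or left-handed (see Section \ref{orient}). We say that two secants \defi{interlace} on a real twisted cubic $C$ if their four endpoints are real and alternate around the circle $C(\rr)$.

\begin{ithm}\label{obstruction}
Let $(C_1,C_2)$ be a general pair of real twisted cubics with $n_m\ge 2$.
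\begin{enumerate}[\rm(a)]
\item If the cubics have opposite handedness, then $(n_t,n_p,n_m)=(0,0,2)$.
\item If all ten common secants are real, then two of them interlace on both $C_1$ and $C_2$. In particular, $n_t\ge 2$.
\end{enumerate}
\end{ithm}

We prove Theorem \ref{obstruction} in Sections \ref{orient} and \ref{sextic}. In Sections \ref{involution} and \ref{realize} we construct the $144$ remaining triples. We start from pairs with a common involution, where the problem reduces to a quartic and a quadratic equation, and then cross walls in the space of all pairs. The constructions do not rely on the computations of \cite{Aslam}.

\begin{rem}
The idea of treating secants with real and with conjugate endpoints on the same footing, and attaching signs to both, appears in Viro's work on the writhe of a real algebraic curve \cite{Viro}. Real rational sextics with real nodes have been classified up to rigid isotopy by Josi \cite{Josi}. The isotopy class of the sextic records how the secants meet only one of the two cubics, and we do not use this classification.
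\end{rem}

\section{The relative orientation of a common secant}\label{orient}
Let $S^d$ be the space of binary forms of degree $d$, which we write in an affine coordinate $s$. A real twisted cubic $C$ has a parametrization
\[\gamma(s)=G\cdot(1,s,s^2,s^3)^T,\qquad G\in\GL_4(\rr).\]
An element $g\in\GL_2(\rr)$ acts on $S^3$ with determinant $(\det g)^6$, so the sign of $\det G$ depends only on $C$. This sign is the \defi{handedness} of $C$.

The secants of $C$ are parametrized by $\pp(S^2)$. If $q=s^2-\sigma s+\lambda$ has roots $s_1,s_2$, the corresponding secant is represented by the bivector
\[\omega(q)=\frac{\gamma(s_1)\wedge\gamma(s_2)}{s_2-s_1}.\]
When $G$ is the identity, its Pl\"ucker coordinates are
\begin{equation}\label{plucker}
(p_{01},p_{02},p_{03},p_{12},p_{13},p_{23})=(1,\ \sigma,\ \sigma^2-\lambda,\ \lambda,\ \sigma\lambda,\ \lambda^2).
\end{equation}
Hence $\omega$ extends to a real homogeneous \emph{quadratic} map from $S^2$ to $\bigwedge^2\cc^4$ that vanishes only at $0$. Multiplying a real form $q$ by a non-zero real number multiplies $\omega(q)$ by a positive number. In this way $\gamma$ orients every real secant of $C$.

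We identify $\bigwedge^4\rr^4$ with $\rr$. The Vandermonde formula gives
\begin{equation}\label{res}
\omega(q)\wedge\omega(q')=\det G\cdot\Res(q,q'),
\end{equation}
where $\Res(q,q')=q'(s_1)q'(s_2)$ for $q$ as above. For coprime real forms, this resultant is negative if the two secants interlace on $C$, and positive otherwise.

Now let $(C_1,C_2)$ be a general real pair. Fix parametrizations $\gamma_1,\gamma_2$, with associated matrices $G_1,G_2$ and maps $\omega_1,\omega_2$. Let $\chi$ be the sign of $\det G_1\det G_2$.

\begin{defin}
The \defi{relative orientation} $\nu(L)$ of a real common secant $L$ is $1$ if $\omega_1$ and $\omega_2$ give $L$ the same orientation, and $-1$ otherwise.
\end{defin}

For distinct real common secants $L$ and $L'$, set $\delta_i(L,L')=-1$ if they interlace on $C_i$, and $\delta_i(L,L')=1$ otherwise.

\begin{lem}\label{signs}
We have $\nu(L)\nu(L')=\chi\cdot\delta_1(L,L')\cdot\delta_2(L,L')$.
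\end{lem}
\begin{proof}
By \eqref{res}, two distinct secants of a twisted cubic can meet only on the cubic. As $C_1$ and $C_2$ are disjoint, $L$ and $L'$ are skew. Again by \eqref{res}, the wedge product of their $\omega_i$-bivectors has the sign of $\det G_i\cdot\delta_i(L,L')$. The signs obtained for $i=1$ and $i=2$ differ by the factor $\nu(L)\nu(L')$.
\end{proof}

\begin{cor}\label{parallel}
Suppose that $n_m\ge 2$ and that there are at least three real common secants. Then $\chi=1$, all real common secants have the same relative orientation, and two of them interlace on $C_1$ if and only if they interlace on $C_2$.
\end{cor}
\begin{proof}
A minimally real secant $M$ interlaces with no other secant, so $\nu(M)\nu(L)=\chi$ for every real common secant $L\neq M$. Let $M,M'$ be minimally real and let $L$ be a third real common secant. Then $\nu(M)=\chi\nu(L)=\nu(M')$, and hence $\chi=\nu(M)\nu(M')=1$. It follows that $\nu$ is constant. Lemma \ref{signs} now gives $\delta_1=\delta_2$.
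\end{proof}

\section{The associated plane sextic}\label{sextic}
We continue to work with a general real pair. Every point of $\pp^3\smallsetminus C_2$ lies on a unique secant of $C_2$. The resulting map
\[\varphi\colon\pp^3\smallsetminus C_2\to\pp(S^2)=\pp^2\]
is given by the net of quadrics containing $C_2$. It is smooth, and its fibers are the secants with their endpoints removed. Let $X=\varphi(C_1)$.

\begin{lem}\label{nodes}
The curve $X$ is a rational sextic with ten nodes, which correspond to the ten common secants. The node of a real common secant $L$ has two real branches if $L\cap C_1$ consists of real points, and is an isolated point of $X(\rr)$ otherwise.
\end{lem}
\begin{proof}
A length two subscheme of $C_1$ is contracted by $\varphi$ exactly when it spans a common secant. There are ten such subschemes. They are reduced and have distinct images. Thus $\varphi|_{C_1}$ is birational onto a curve of degree $6$ with ten singular points, each having two branches. A sextic has arithmetic genus $10$, so these points are nodes. The branches at a node correspond to the points of $L\cap C_1$.
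\end{proof}

We call the two kinds of real nodes \defi{crossings} and \defi{solitary nodes}. To bring in the relative orientations, we use a determinantal equation for $X$. For $x\in S^2$, define a symmetric $3\times 3$ matrix $B(x)$ by
\[\frac{\omega_2(x)\wedge\gamma_1(s)\wedge\gamma_1(t)}{t-s}=\sum_{i,j=0}^2B_{ij}(x)s^it^j.\]
Its entries are real quadratic forms in $x$. Choose two linear forms cutting out the secant of $C_2$ given by $x$, and restrict them to $C_1$. Up to a non-zero scalar, $B(x)$ is the B\'ezout matrix of these two binary cubics. It is therefore singular exactly when the secant meets $C_1$. Hence the sextic form
\[F=\det B\]
is an equation of $X$. Both the sign of $F$ and the signature of $B$ are well defined on $\pp^2(\rr)$, and they are locally constant away from $X(\rr)$.

Let $x$ be the node of a real common secant $L$ that meets $C_1$ in the roots of $q$. By \eqref{res}, the polynomial $\sum B_{ij}(x)s^it^j$ is a positive multiple of
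\begin{equation}\label{rankone}
\nu(L)\cdot\det G_1\cdot q(s)q(t).
\end{equation}
So $B(x)$ is semidefinite of rank one, and its sign is determined by $\nu(L)$.

\begin{lem}\label{local}
Suppose that $B$ is positive semidefinite at a real node $x$ of $X$.
\begin{enumerate}[\rm(a)]
\item If $x$ is solitary, then $F<0$ in a punctured neighborhood of $x$.
\item If $x$ is a crossing, then $B$ has different signatures in the two opposite sectors at $x$ where $F>0$.
\end{enumerate}
\end{lem}
\begin{proof}
Near $x$, the matrix $B$ is analytically congruent to the direct sum of a positive function and a symmetric $2\times2$ matrix $B'$ that vanishes at $x$. Since $x$ is a node, the determinant of the linear part of $B'$ is a non-degenerate quadratic form on the tangent plane. The determinant has signature $(1,2)$ on the space of real symmetric $2\times 2$ matrices, so this form cannot be positive definite. This proves (a). At a crossing, the linear part of $B'$ is positive definite on one sector where its determinant is positive, and negative definite on the opposite one. This proves (b).
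\end{proof}

\begin{center}
\begin{tikzpicture}
\fill (0,0) circle (2pt);
\draw (0,.7) node {$(2,1)$};
\draw (0,-1.7) node {solitary node};
\draw[blue,thick] (4.8,-1.2)--(7.2,1.2);
\draw[blue,thick] (4.8,1.2)--(7.2,-1.2);
\draw (6,.9) node {$(3,0)$};
\draw (6,-.9) node {$(1,2)$};
\draw (4.9,0) node {$(2,1)$};
\draw (7.1,0) node {$(2,1)$};
\draw (6,-1.7) node {crossing};
\end{tikzpicture}\\
The signature of $B$ near a node where it is positive semidefinite.
\end{center}

We need two classical results on real plane curves. The first is Brusotti's theorem \cite{Brusotti}: the real nodes of a real nodal plane curve can be smoothed independently, in any prescribed way, by a small real perturbation of its equation. For the second, call an oval of a smooth real curve \defi{even} or \defi{odd} according to the parity of the number of ovals that enclose it. Arnold's congruence \cite{Arnold} states that a smooth real plane curve of degree $2k$ with the maximal number $(2k-1)(k-1)+1$ of ovals satisfies
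\begin{equation}\label{arnold}
\#\{\text{even ovals}\}-\#\{\text{odd ovals}\}\equiv k^2\pmod 4.
\end{equation}

\begin{proof}[Proof of Theorem \ref{obstruction}]
Part (a) is immediate from Corollary \ref{parallel}. For (b), the same corollary shows that it is enough to find two common secants that interlace on $C_1$. Suppose that there are none. All ten secants have the same relative orientation. By \eqref{rankone}, after replacing $B$ by $-B$ if necessary, we may assume that $B$ is positive semidefinite at all ten nodes.

Let $c$ be the number of crossings. Then $X(\rr)$ is the union of the immersed circle $\Gamma=\varphi(C_1(\rr))$ and $10-c$ solitary nodes. Orient $\Gamma$, and smooth one crossing $x$ in the way that respects the orientation. This merges two opposite sectors at $x$ and splits $\Gamma$ into two closed curves $\Gamma'$ and $\Gamma''$. These curves are disjoint, because a common point would give a secant that interlaces on $C_1$ with the secant of $x$.

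We claim that $F<0$ in the two merged sectors. Take a thin regular neighborhood of $\Gamma'$ that avoids $\Gamma''$ and the solitary nodes. One of its boundary circles passes exactly once through the gap opened at $x$. The rest of that circle is an arc in $\pp^2(\rr)\smallsetminus X(\rr)$ joining the two merged sectors. So $B$ has the same signature in both, and the claim follows from Lemma \ref{local}(b).

By Brusotti's theorem, we can perturb $F$ to the equation $\widetilde F$ of a smooth sextic, so that every crossing is smoothed in this way and every solitary node becomes a small oval. As no two crossings interlace, $\Gamma$ breaks into $c+1$ ovals. The new sextic therefore has $(c+1)+(10-c)=11$ ovals.

Each oval borders exactly one component of the region $\{\widetilde F<0\}$. By the claim, two ovals that come together at a crossing border the same component. Since $\Gamma$ is connected, all $c+1$ ovals coming from $\Gamma$ border a single component. By Lemma \ref{local}(a), $\widetilde F$ is positive inside the small ovals. Any other component of $\{\widetilde F<0\}$ would be bounded by small ovals alone, and filling them in would give a proper open and closed subset of $\pp^2(\rr)$. Hence $\{\widetilde F<0\}$ is connected, and all eleven ovals border it.

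There are only two such arrangements: eleven ovals lying outside one another, or one oval enclosing ten ovals that lie outside one another. The left side of \eqref{arnold} is $11$ in the first case and $-9$ in the second. Neither is congruent to $9$ modulo $4$, a contradiction.
\end{proof}

\section{Pairs with a common involution}\label{involution}
We now turn to constructions. Call a common secant \defi{degenerate} if it is tangent to one of the cubics, or if the two surfaces of secants fail to meet transversely there. If a real pair has no degenerate common secant, then its triple is unchanged by small real perturbations, and so is realizable.

Let $\eps=\pm1$ and let $\alpha,\beta,a,b,\mu$ be complex numbers with $\mu\ne0$. Consider the twisted cubics parametrized by
\begin{equation}\label{family}
\gamma_1(s)=(s,\ s^3+\alpha s,\ s^2,\ 1+as^2),\qquad
\gamma_2(s)=(\eps s^3+\beta s,\ \mu s,\ 1+\eps bs^2,\ \mu s^2).
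\end{equation}
Negating the first two coordinates preserves both curves and acts on each by $s\mapsto-s$. Set
\begin{align*}
P(\lambda)&=\lambda^2(\lambda-\alpha)(\lambda-\beta)-\eps(1-a\lambda)(1-b\lambda),\\
h(\lambda)&=(\lambda-\alpha)(\lambda-\beta)-\mu,\qquad R(\lambda)=\frac{1-a\lambda}{\lambda(\lambda-\beta)},\qquad
\tau_1=hR,\qquad \tau_2=\frac{\eps h}{R}.
\end{align*}
We will also need the system of equations
\begin{equation}\label{fixed}
(u-\alpha)(v-\beta)=\mu,\qquad (1-au)(1-bv)=\eps\mu uv.
\end{equation}

\begin{lem}\label{solve}
Suppose that $P(\alpha)P(\beta)\neq0$, that $P$ and $h$ have no common root, and that \eqref{fixed} has exactly two solutions in $\pp^1\times\pp^1$. Then the common secants of \eqref{family} are the following.
\begin{enumerate}[\rm(a)]
\item Each solution $(u,v)$ of \eqref{fixed} gives a \defi{fixed secant}, which meets $C_1$ in the roots of $s^2+u$ and $C_2$ in the roots of $s^2+\eps v$.
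\item Each root $\lambda$ of $P$ gives two skew secants exchanged by the involution. They meet $C_1$ in the roots of $s^2\pm\sigma s+\lambda$ and $C_2$ in the roots of $s^2\pm\sigma's+\eps\lambda$, where
\[\sigma^2=\lambda\,\tau_1(\lambda)\qquad\text{and}\qquad\sigma'^2=\eps\lambda\,\tau_2(\lambda).\]
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{plucker}, the secants given by $s^2-\sigma s+\lambda$ on $C_1$ and by $s^2-\sigma's+\eps\lambda'$ on $C_2$ have Pl\"ucker coordinates
\begin{align*}
\omega_1&=\big(\sigma\lambda,\ \ \lambda,\ \ -(1-a\lambda),\ \ -\lambda(\lambda-\alpha),\ \ (\lambda-\alpha)(1-a\lambda)-\sigma^2,\ \ -\sigma\big),\\
\omega_2&=\big(-\mu\sigma'\lambda',\ \ (\lambda'-\beta)(1-b\lambda')-\eps\sigma'^2,\ \ -\eps\mu\lambda'(\lambda'-\beta),\ \ -\mu(1-b\lambda'),\ \ \eps\mu^2\lambda',\ \ \mu\sigma'\big).
\end{align*}
First consider a common secant with $p_{23}\ne0$. Its endpoints are finite, and $\omega_2=\kappa\omega_1$ for some $\kappa\neq0$. The ratio $p_{01}/p_{23}$ shows that $\lambda'=\lambda$. The coordinates $p_{03}$ and $p_{12}$ give
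\[\eps\mu\lambda(\lambda-\beta)=\kappa(1-a\lambda),\qquad \mu(1-b\lambda)=\kappa\lambda(\lambda-\alpha).\]
Since $0$, $\alpha$ and $\beta$ are not roots of $P$, these equations are equivalent to $P(\lambda)=0$ and $\kappa=\eps\mu/R(\lambda)$. The remaining coordinates say that $\sigma^2=\lambda hR$, $\sigma'^2=\lambda h/R$ and $\sigma'=-\eps\sigma/R$. This gives (b). As $\sigma\lambda\ne0$, the two secants have no common endpoint on $C_1$, so they are skew.

If $p_{23}=0$ and $p_{01}\ne0$, then on each cubic the secant joins $s=\infty$ to a finite non-zero value of $s$. Such a secant has $p_{03}=0$ for $C_1$ and $p_{03}\neq0$ for $C_2$, so this case does not occur.

If $p_{01}=p_{23}=0$, then on each cubic the endpoints are either $\{0,\infty\}$ or of the form $\{s,-s\}$. The secant $\{0,\infty\}$ of $C_1$ meets $C_2$ only if $b\beta=1$, which would force $P(\beta)=0$. Likewise, the secant $\{0,\infty\}$ of $C_2$ meets $C_1$ only if $a\alpha=1$. So $\sigma=\sigma'=0$. Write $u=\lambda$ and $v=\lambda'$, allowing the value $\infty$. The matrices $\left(\begin{smallmatrix}p_{02}&p_{03}\\p_{12}&p_{13}\end{smallmatrix}\right)$ for the two cubics are
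\[(1,\ \alpha-u)^T\,(u,\ au-1)\qquad\text{and}\qquad(v-\beta,\ -\mu)^T\,(1-bv,\ -\eps\mu v).\]
They are proportional exactly when \eqref{fixed} holds.
\end{proof}

When the roots of $P$ are distinct, the lemma gives exactly ten secants, so the intersection is transverse at each of them. If all the parameters are real, the types are determined as follows.
\begin{itemize}
\item A fixed secant is real if and only if $u$ is real. It then meets $C_1$ in conjugate points when $u>0$, and $C_2$ in conjugate points when $\eps v>0$.
\item The two secants of a root $\lambda$ are real if and only if $\lambda$ is real and $\lambda\tau_1(\lambda)>0$. They then meet $C_i$ in conjugate points exactly when $0<\tau_i(\lambda)<4$.
\end{itemize}

\begin{example}\label{zero}
Take $\eps=\mu=1$ and $\alpha=\beta=a=b=\frac12$. Then $P=(\lambda^2-1)(\lambda^2-\lambda+1)$, with $\tau_1(1)=-\frac34$ and $\tau_1(-1)=\frac54$. The system \eqref{fixed} becomes $uv=1$, $u+v=\frac12$. No common secant is real, so $(0,0,0)$ is realizable.
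\end{example}

\subsection{Breaking the symmetry}
In the family \eqref{family}, the two secants of a root degenerate at the same moment. The next two lemmas show that they degenerate along different walls in the space of all pairs, so that we can cross one wall without crossing the other.

Restriction to a parametrized twisted cubic identifies the linear forms on $\pp^3$ with $S^3$. Up to projective equivalence, a pair is therefore described by an element $A\in\GL(S^3)$. The linear forms vanishing on the secant given by $q$ make up the subspace $qS^1$. Thus a common secant is a solution of $A(\tilde qS^1)=qS^1$.

\begin{lem}\label{codim}
The pairs that have two skew degenerate common secants lie in a subvariety of $\GL(S^3)$ of codimension at least two.
\end{lem}
\begin{proof}
Two skew common secants $L_1,L_2$ give decompositions
\[S^3=q_1S^1\oplus q_2S^1=\tilde q_1S^1\oplus\tilde q_2S^1,\]
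and $A(\tilde q_i\ell)=q_iA_i(\ell)$ for some $A_1,A_2\in\GL(S^1)$. The four quadratic forms, taken up to scale, and the two matrices depend on $8+8=\dim\GL(S^3)$ parameters. The matrices $A_1,A_2$ are proportional only in codimension three, so we fix them and assume that they are not proportional.

The tangent plane to the surface $\{qS^1\}$ at $q_1S^1$ lies in $\Hom(q_1S^1,q_2S^1)=\End(S^1)$. It consists of the maps $\ell\mapsto\ell'$ defined by $q_2\ell'\equiv\dot q\ell\pmod{q_1}$, for $\dot q\in S^2$. If $q_1$ is not a square, this is the plane $\mathfrak t(q_1)$ of endomorphisms having both linear factors of $q_1$ as eigenvectors. Hence $L_1$ is degenerate if and only if $q_1$ or $\tilde q_1$ is a square, or
\[\mathfrak t(q_1)\cap A_2\,\mathfrak t(\tilde q_1)A_1^{-1}\neq0.\]
For general $\tilde q_1$, the second plane does not contain the identity, because $A_2^{-1}A_1$ is not scalar. For general $q_1$, the first plane is a general plane containing the identity. So degeneracy of $L_1$ is a non-trivial algebraic condition on $(q_1,\tilde q_1)$. In the same way, degeneracy of $L_2$ is a non-trivial algebraic condition on $(q_2,\tilde q_2)$. These conditions involve different variables, so together they have codimension at least two.
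\end{proof}

Now consider a real pair with finitely many common secants, all non-degenerate except for two skew real ones $L$ and $L'$. For a nearby real pair whose common secants near $L$ are non-degenerate, let $\bn(L)$ be the sum of the types of the real ones among them. Define $\bn(L')$ in the same way.

\begin{lem}\label{split}
Suppose that $\bn(L)$ and $\bn(L')$ take only two values $\mathbf x\ne\mathbf y$. Suppose also that there are arbitrarily close real pairs with $\bn(L)=\bn(L')=\mathbf x$, and others with $\bn(L)=\bn(L')=\mathbf y$. Then there are arbitrarily close real pairs with $\bn(L)+\bn(L')=\mathbf x+\mathbf y$.
\end{lem}
\begin{proof}
Take a small ball around the given pair in $\GL_4(\rr)$ and remove the subvariety of Lemma \ref{codim}. What remains is connected and dense, and at each of its points at least one of $\bn(L)$ and $\bn(L')$ is defined. It is covered by two non-empty open sets: the set where one of them is defined and equal to $\mathbf x$, and the set where one of them is defined and equal to $\mathbf y$. These sets must meet.
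\end{proof}

We will apply Lemma \ref{split} to families in which $k$ roots of $P$ are close together and can be moved freely. Let $T$ be a set of consecutive elements of the list $\bt,\bp,\bmm$.

\begin{defin}\label{pattern}
We say that the \defi{pattern $(\bn_0,k,T)$ occurs} if there is a family of real pairs as in Lemma \ref{solve}, with $k$ distinguished roots of $P$, that has the following properties.
\begin{enumerate}[(1)]
\item The fixed secants and the secants of the other roots are non-degenerate, and the types of the real ones add up to $\bn_0$.
\item Any even number of the distinguished roots can be made to have non-real secants, while each of the rest has real secants of a prescribed type in $T$.
\item Two such prescriptions can be found on the two sides of a wall whenever they differ by changing one type to an adjacent one, or by making two roots of the same type non-real. On the wall, the secants of one simple root become tangent to one of the cubics, or two roots coincide, and nothing else degenerates.
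\end{enumerate}
\end{defin}

\begin{cor}\label{harvest}
Suppose that $(\bn_0,k,T)$ occurs, and let $\bd$ be a sum of $2j$ elements of $T$, where $0\le j\le k$. Then $\bn_0+\bd$ is realizable in each of the following cases:
\begin{enumerate}[\rm(a)]
\item all entries of $\bd$ are even, and either $j>0$ or $k$ is even;
\item $j\equiv k\pmod 2$, and $\bd$ is congruent to $(1,1,0)$ or $(0,1,1)$ modulo $2$.
\end{enumerate}
\end{cor}
\begin{proof}
If $j\equiv k\pmod2$, then (a) is property (2). Otherwise $1\le j\le k-1$, and $\bd$ is the average of two prescriptions with $j+1$ and $j-1$ real types that differ by two roots of the same type $\mathbf z$. On the wall between them there are two double secants, and we apply Lemma \ref{split} with $\mathbf x=2\mathbf z$ and $\mathbf y=0$. In case (b), $\bd$ is the average of two prescriptions that differ by changing one type to an adjacent one. We apply Lemma \ref{split} with these two types as $\mathbf x$ and $\mathbf y$.
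\end{proof}

\section{Realizing the remaining triples}\label{realize}
In this section we show that nine patterns occur, and deduce Theorem \ref{main}. We use the roots of $P$ as parameters. Given $\lambda_1,\dots,\lambda_4$ with product $-\eps$, put
\[e=\sum_j\lambda_j,\qquad f=\sum_j\lambda_j^{-1},\qquad e_2=\sum_{i<j}\lambda_i\lambda_j.\]
Comparing coefficients shows that $P=\prod_j(\lambda-\lambda_j)$ if
\begin{equation}\label{xy}
\alpha=\frac e2+x,\quad \beta=\frac e2-x,\quad a=\frac f2+y,\quad b=\frac f2-y,\qquad x^2-\eps y^2=\frac{e^2-\eps f^2}{4}-e_2.
\end{equation}
In place of $\mu$ we use $h_0=\alpha\beta-\mu$, so that $h=\lambda^2-e\lambda+h_0$. The system \eqref{fixed} then reads
\begin{equation}\label{fixed2}
uv-\beta u-\alpha v+h_0=0,\qquad \eps(h_0-e_2)uv-au-bv+1=0.
\end{equation}

To obtain all three types at once, we let $x\to\infty$, while the roots $\lambda_j$ and $h_0$ converge. We can choose $y=-wx+O(1/x)$, where $w$ is either square root of $\eps$. Then
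\begin{equation}\label{Rexp}
R(\lambda)=w+\frac{c(\lambda)}{x}+O(x^{-2}),\qquad\text{where}\qquad c(\lambda)=\Big(\frac1\lambda-\frac f2\Big)-w\Big(\lambda-\frac e2\Big).
\end{equation}
In the variables $u$ and $\xi=x(u-v)$, the system \eqref{fixed2} converges to
\[h(u)+\xi=0,\qquad \eps(h_0-e_2)u^2-fu+1+w\xi=0.\]
Eliminating $\xi$ gives the quadratic
\begin{equation}\label{D}
D(z)=\eps(h_0-e_2)z^2-fz+1-w\,h(z).
\end{equation}
Suppose that the limit of $D$ has two distinct roots. By the implicit function theorem, \eqref{fixed2} then has a simple solution with $u$ and $v$ close to each root. These are its only solutions, since both equations in \eqref{fixed} define graphs of M\"obius transformations. Note also that $\alpha$, $\beta$ and $\mu$ tend to infinity. So Lemma \ref{solve} applies for large $x$, provided that the limit of $h$ does not vanish at the limiting roots.

\subsection{Four patterns with real parameters}
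Take $\eps=1$ and $T=\{\bt,\bp,\bmm\}$. In each row of the following table, the limiting roots include a positive root $r$ of multiplicity $k\geq 2$, and $h_0$ is chosen so that $h(r)=4w$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|r|l|c|l|c|c}
\text{pattern}&w&\text{limiting roots}&h_0&D\text{, up to a scalar}&\bn_0&k\\ \hline
\mathrm{I}&-1&2,\,2,\,2,\,-\frac18&\frac{15}4&52z^2-5z-38&(3,0,1)&3\\
\mathrm{II}&1&\frac32,\,\frac32,\,\frac32,\,-\frac8{27}&\frac{145}{18}&354z^2+1205z-1524&(1,0,1)&3\\
\mathrm{III}&1&2,\,2,\,2,\,-\frac18&\frac{47}4&4z^2-99z+86&(0,0,2)&3\\
\mathrm{IV}&1&2,\,2,\,5,\,-\frac1{20}&\frac{179}{10}&133z^2-555z+338&(0,0,2)&2
\end{array}
\]

\begin{lem}\label{first}
The patterns $\mathrm{I}$--$\mathrm{IV}$ occur.
\end{lem}
\begin{proof}
Let $x$ be large and positive. Replace the multiple root $r$ by the distinguished roots $\lambda_j=r+\eta_j/x$, for $1\le j\le k$. Here the $\eta_j$ lie in a fixed large disc and are real or come in conjugate pairs. Adjust the negative root so that the product is $-1$, and adjust $h_0$ so that $h(r)=4w$. All the parameters in \eqref{xy} are then real.

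We first compute $\bn_0$. A positive root of $D$ gives a minimally real fixed secant, and a negative root gives a totally real one. In rows I and II, $D$ has one root of each sign. In rows III and IV, it has two distinct positive roots. In every row $e$ and $h_0$ are positive, so $h$ is positive at the negative root of $P$. Both $\tau_i$ tend to $wh$. The two secants of the negative root are therefore totally real in row I and non-real in the other rows. Finally, in row IV we have $h(5)=-\frac{37}{20}$ in the limit, so the secants of the root $5$ are non-real. This gives the listed values of $\bn_0$.

Let $c$ and $d$ be the limits of $c(r)$ and $h'(r)=2r-e$. In every row $e>2r$ and $f<0$. Thus $d\neq0$, and $c>0$ when $w=1$. In row I we have $c=\frac{45}{16}$. Put $\zeta_j=wd\eta_j$. By \eqref{Rexp},
\[\tau_1(\lambda_j)=4+\frac{\zeta_j+4wc}{x}+O(x^{-2}),\qquad \tau_2(\lambda_j)=4+\frac{\zeta_j-4wc}{x}+O(x^{-2}),\]
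uniformly in the $\eta_j$. For fixed $\zeta_j$ and large $x$, the secants of $\lambda_j$ are non-real if $\zeta_j$ is non-real. Otherwise they have type
\[\bt\ \text{ if }\zeta_j>4c,\qquad \bp\ \text{ if }|\zeta_j|<4c,\qquad \bmm\ \text{ if }\zeta_j<-4c.\]
The $\zeta_j$ can be chosen freely, which proves property (2) of Definition \ref{pattern}. For (3), either move one $\zeta_j$ across $\pm4c$, keeping the others away, or replace two of them by $\zeta\pm\sqrt t$ and let $t$ pass through $0$. In the first case exactly one of the analytic functions $\tau_i(\lambda_j)-4$ changes sign, and the other does not vanish.
\end{proof}

\subsection{A second real structure}
With $\eps=1$ and real parameters, $P$ always has a negative root. To control the secants of all four roots, we put a different real structure on the same family.

Take $\eps=-1$, and suppose that $a=\overline\alpha$, $b=\overline\beta$ and $\mu$ is purely imaginary. Substituting into \eqref{family} shows that the antilinear involution
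\[(z_0,z_1,z_2,z_3)\mapsto(\overline z_2,\overline z_3,\overline z_0,\overline z_1)\]
preserves both cubics and acts on each by $s\mapsto1/\overline s$. In suitable linear coordinates this involution is ordinary complex conjugation. So we again have a real pair, and the real points of each cubic are those with $|s|=1$.

Conjugation takes the secants of a root $\lambda$ to those of $1/\overline\lambda$. They are therefore non-real if $|\lambda|\neq1$. If $|\lambda|=1$, then $\tau_i(\lambda)$ is real, since it equals $(s_1+s_2)^2/s_1s_2$ for the endpoints $s_1,s_2$ of either secant on $C_i$. In this case the endpoints lie on the unit circle if $0<\tau_i(\lambda)<4$, and are exchanged by $s\mapsto1/\overline s$ if $\tau_i(\lambda)>4$.

\begin{lem}\label{second}
The pattern $\mathrm{V}=\big((2,0,0),\,4,\,\{\bt,\bp,\bmm\}\big)$ occurs.
\end{lem}
\begin{proof}
Let $K$ be large and positive. Set $\lambda_j=\exp(i\eta_j/K)$, where the $\eta_j$ lie in a fixed large disc, have sum zero, and are real or come in conjugate pairs. Then $f=\overline e$ and $e_2$ is real. We may solve \eqref{xy} with $y=\overline x$ by requiring
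\[x^2=\frac{e^2+\overline e^{\,2}}8-\frac{e_2}2+iK^2,\qquad x=\frac{1+i}{\sqrt2}\,K+O(1/K).\]
This gives $a=\overline\alpha$, $b=\overline\beta$ and $w=i$. The real part of $(1-\alpha)(1-\beta)$ is $P(1)/2=O(K^{-4})$. Hence, for any bounded real $\theta$, we can choose a purely imaginary $\mu$ such that
\[h(1)=-4i+\frac{i\theta}{K}+O(K^{-4}).\]

In the limit, $e=f=4$, $e_2=6$ and $h_0=3-4i$. So $D=(1+i)(3z^2+4iz-3)$, which has two distinct roots on the unit circle. Conjugation acts on the fixed secants by $(u,v)\mapsto(1/\overline u,1/\overline v)$, and so it preserves each of them for large $K$. Thus $|u|=|v|=1$, and both fixed secants are totally real.

By \eqref{Rexp}, we have $R(\lambda_j)=i(1+\sqrt2/K)+O(K^{-2})$. Putting $\zeta_j=2\eta_j-\theta$, we also have $h(\lambda_j)=-i(4+\zeta_j/K)+O(K^{-2})$. Therefore
\[\tau_1(\lambda_j)=4+\frac{\zeta_j+4\sqrt2}{K}+O(K^{-2}),\qquad \tau_2(\lambda_j)=4+\frac{\zeta_j-4\sqrt2}{K}+O(K^{-2}).\]
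The parameter $\theta$ removes the condition on the sum, so the $\zeta_j$ can be any four numbers that are real or come in conjugate pairs. We conclude as in Lemma \ref{first}, with the roles of $\bt$ and $\bmm$ exchanged.
\end{proof}

\subsection{Cubics of opposite handedness}
We return to real parameters and the usual real structure, now with $\eps=-1$ and $P=(\lambda-1)^4$. Condition \eqref{xy} becomes $x^2+y^2=2$, and
\[\tau_1(1)=\frac{(h_0-3)(1+y)}{1-x}.\]
Solving \eqref{fixed2} for four choices of $(x,y,h_0)$ gives the following table.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|r|c|l|c|c|c}
\text{pattern}&(x,y)&h_0&\tau_1(1)&\text{equation for }u&v&\bn_0&T\\ \hline
\mathrm{VI}&(\frac75,-\frac15)&1&4&3u^2+2u-3&\frac{3u-5}{5u-17}&(1,1,0)&\{\bt,\bp\}\\
\mathrm{VII}&(\frac75,-\frac15)&2&2&3u^2-11u+5&\frac{3u-10}{5u-17}&(0,2,0)&\{\bp\}\\
\mathrm{VIII}&(\frac15,-\frac75)&1&1&21u^2-22u+3&\frac{9u-5}{5u-11}&(0,1,1)&\{\bp\}\\
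\mathrm{IX}&(\frac15,-\frac75)&-1&2&15u^2+4u-7&\frac{9u+5}{5u-11}&(1,0,1)&\{\bp\}
\end{array}
\]

\begin{lem}\label{third}
The patterns $\mathrm{VI}$--$\mathrm{IX}$ occur, each with $k=4$.
\end{lem}
\begin{proof}
In each row $\mu\ne0$, $\alpha,\beta\neq1$ and $h(1)\neq0$, so Lemma \ref{solve} applies. The signs of $(u,v)$ at the two fixed secants are
\[\mathrm{VI}\colon(+,+),(-,+);\quad \mathrm{VII}\colon(+,+),(+,+);\quad \mathrm{VIII}\colon(+,+),(+,-);\quad \mathrm{IX}\colon(+,-),(-,+).\]
Since $\eps=-1$, the signs $(-,+)$, $(+,+)$ and $(+,-)$ give the types $\bt$, $\bp$ and $\bmm$. This accounts for $\bn_0$.

Now split the root $1$ into any four nearby numbers with product $1$ that are real or come in conjugate pairs, and adjust $(x,y)$ slightly to preserve \eqref{xy}. At a real root we have $\tau_1>0>\tau_2$. Its secants are therefore real, of type $\bp$ if $\tau_1<4$ and of type $\bt$ if $\tau_1>4$. This proves the lemma for rows VII--IX. In row VI, we have $\tau_1'(1)=-1$ and $\partial\tau_1(1)/\partial h_0=-2$. So $\tau_1-4$ has a single simple zero near $1$, and by varying $h_0$ we can place this zero anywhere among the real roots of $P$.
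\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{obstruction}(b) excludes the nine triples $(0,10-n_m,n_m)$ with $2\le n_m\le10$ and the eight triples $(1,9-n_m,n_m)$ with $2\le n_m\le9$. Let $(n_t,n_p,n_m)$ be any other admissible triple, and let $N$ be its sum. By Example \ref{zero}, we may assume that $N\ge2$. In each case below, we name a pattern to which Corollary \ref{harvest} applies.

Suppose first that $n_t$ and $n_m$ are both odd. If $4\le N\le 8$, use II. If $N=10$ and $n_t\ge3$, use I. This leaves only $(1,0,1)$ and $(1,8,1)$, for which we use IX.

Otherwise, the triple is congruent to $(0,0,0)$, $(1,1,0)$ or $(0,1,1)$ modulo $2$. We divide into cases according to $n_m$.
\begin{itemize}
\item Suppose $n_m\ge2$. Use III if $N\in\{4,8\}$, and IV if $N\in\{2,6\}$. If $N=10$, then $n_t\ge2$ and we use V.
\item Suppose $n_m=1$, so that $n_t$ is even and $n_p$ is odd. If $n_t=0$, use VIII. If $n_t\ge2$, use II when $N\in\{4,8\}$ and V when $N\in\{6,10\}$.
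\item Suppose $n_m=0$. Use VI if $n_t$ is odd, V if $n_t$ is even and positive, and VII if $n_t=0$.
\end{itemize}
Hence all $161-17=144$ remaining admissible triples are realizable.
\end{proof}

\end{document}
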